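\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\rmd}{{\mathrm{d}}}
\newcommand{\iop}{{\mathbf i}}
\DeclareMathOperator{\real}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Dispersion in Higher Dimensions]{Dispersion and Universality of Band Functions for Periodic Schr\"odinger Operators in Higher Dimensions}
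\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every periodic discrete Schr\"odinger operator on $\bbZ^d$, $d\ge2$, disperses at a power rate, but that, unlike on the line, no rate is valid for all periods. The worst exponent at period $q$ lies between two negative powers of $q$. We also prove a universality theorem: up to an affine change of energy, any smooth even function on the torus is approximated, with exactly prescribed jets, by an isolated band function of an arbitrarily small periodic perturbation of any periodic operator. There is a counterpart on $\bbR^d$. This yields spectral edges that are degenerate to any order and, for every power nonlinearity, standing waves of arbitrarily small $\ell^1$ norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
For a bounded potential $V:\bbZ^d\to\bbR$, let $H=H_V$ act on $\ell^2(\bbZ^d)$ by
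\begin{equation}
[H\psi](n)=\sum_{|n'-n|_1=1}\psi(n')+V(n)\psi(n).
\end{equation}
We call $V$ \emph{$q$-periodic} if it is invariant under $q\bbZ^d$, and \emph{periodic} if this holds for some $q\in\bbN$. Our subject is the dispersive estimate
\begin{equation}\label{eq:disp}
\|e^{-\iop tH_V}\psi\|_\infty\le C\langle t\rangle^{-\gamma}\|\psi\|_1,\qquad \langle t\rangle=\sqrt{1+t^2}.
\end{equation}

Coarser measures of spreading do not distinguish between periodic potentials. In every dimension the spectrum is purely absolutely continuous and transport is ballistic \cite{Fillman,Kuchment}. The exponent $\gamma$, by contrast, depends on how flat the band functions can become.

On the line this is understood. The free operator satisfies \eqref{eq:disp} with $\gamma=1/3$ \cite{SK}. Mi and Zhao \cite{MZ20,MZ22} obtained $\gamma=\min\{1/3,1/(q+1)\}$ for $q$-periodic potentials. Damanik, Fillman, and Young \cite{DFY} then showed that the dependence on $q$ is spurious: $\gamma=1/3$ works for every periodic potential. The reason is a convexity property of the Marchenko--Ostrovski mapping, which keeps the second and third derivatives of a band function from vanishing together. There are related results for half-line \cite{KSW}, quasi-periodic \cite{BZ}, and limit-periodic \cite{BDFY} operators.

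Much less is known for $d\ge2$. The result of \cite{DFY} gives $\gamma=d/3$ for separable periodic potentials. Sharp rates are known for particular equations with constant coefficients \cite{BG,Schultz}. With hopping of infinite range, dispersion can fail \cite{KPST} or be arbitrarily fast \cite{LSS}. We know of no estimate for a general periodic potential on $\bbZ^d$. This raises the question whether, as on the line, some hidden rigidity of band functions produces an exponent that is independent of the period.

A similar question concerns spectral edges, where nondegeneracy of the band function underlies the effective mass approximation; see \cite{Kuchment}. The bottom of the spectrum is always nondegenerate \cite{KS}. Degenerate edges are known for a magnetic operator \cite{Sht} and for a checkerboard potential on $\bbZ^2$ \cite{FK}. We are not aware of an earlier example for an operator $-\Delta+U$ on $\bbR^d$.

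\subsection{Results}
From now on $d\ge2$. Our first theorem shows that dispersion at a power rate always holds, and that the exponent does degenerate with the period.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item[(a)] Let $V$ be $q$-periodic and put $w=q^{d-1}$. Then \eqref{eq:disp} holds with
\[
\gamma=\frac1{2w(w+1)}
\]
and some $C=C(V)$. Moreover, $|\langle e^{-\iop tH}\delta_n,\delta_n\rangle|\le C\langle t\rangle^{-1/(2w)}$ for all $n$ and $t$.
\item[(b)] There is an integer $c_d$ with the following property. For every odd $K>d$, there are a $c_dK$-periodic potential $V$ and $c>0$ such that
\[
\|e^{-\iop tH_V}\|_{\ell^1\to\ell^\infty}\ge c\,\langle t\rangle^{-d/K}\qquad\text{for all }t\in\bbR.
\]
Moreover, for some $n$, the function $\langle e^{-\iop tH}\delta_n,\delta_n\rangle$ is not $O(|t|^{-\gamma})$ for any $\gamma>d/K$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
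\begin{enumerate}
\item The worst exponent in \eqref{eq:disp} among potentials of period at most $q$ is thus between constant multiples of $q^{2-2d}$ and $q^{-1}$. We do not determine its exact order.
\item For the return amplitudes $\langle e^{-\iop tH}\delta_n,\delta_n\rangle$ on $\bbZ^2$, the two bounds match: the worst exponent is of exact order $1/q$.
\end{enumerate}
\end{remark}

Part (b) reflects a complete absence of rigidity, which persists for small potentials. Band functions are defined with respect to a lattice of periods and are viewed as functions on $\bbT^d=(\bbR/2\pi\bbZ)^d$; see Section~\ref{sec:det}. We call a band function \emph{isolated} if its range is disjoint from the ranges of all the others. It is then real analytic and even, and its range is a connected component of the spectrum. Evenness turns out to be the only constraint on its shape.

\begin{theorem}\label{thm:univ}
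Let $f:\bbT^d\to\bbR$ be smooth and even, let $F\subset\bbT^d$ be finite, and let $r\in\bbN$ and $\varepsilon>0$. For every periodic $V_0$ there is a periodic $V$ with $\|V-V_0\|_\infty<\varepsilon$ such that, for a suitable lattice of periods, $H_V$ has an isolated band function $E=\alpha+\beta g$, where $\alpha\in\bbR$, $\beta>0$, and
\[
\|g-f\|_{C^r}<\varepsilon,\qquad \partial^\nu g=\partial^\nu f\ \text{ on $F$ for all }|\nu|\le r.
\]
There is also a real periodic trigonometric polynomial $U$ with $\|U\|_\infty<\varepsilon$ such that $-\Delta+U$ on $L^2(\bbR^d)$ has an isolated band function of this form.
\end{theorem}

\begin{corollary}\label{cor:edge}
Let $M\in\bbN$. For a set of $V$ that is uniformly dense among the periodic potentials, $H_V$ has an isolated band function with
\begin{equation}\label{eq:edge}
E(k)-E(0)\asymp|k|^{2M},\qquad k\in[-\pi,\pi]^d,
\end{equation}
and $\|e^{-\iop tH_V}\|_{\ell^1\to\ell^\infty}\ge c\langle t\rangle^{-d/(2M)}$ for all $t$ and some $c>0$. The same conclusions, with the $L^1\to L^\infty$ norm, hold for $-\Delta+U$ with suitable arbitrarily small trigonometric polynomials $U$.
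\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}
\item In \eqref{eq:edge}, $E(0)$ is an edge of a spectral gap. Such edges can therefore be degenerate to any order, in all directions at once.
\item If one may choose the hopping, every even trigonometric polynomial is trivially a band function. Here the kinetic term is fixed and only the potential varies.
\item Our potentials solve a finite system of equations. We make no claim about the rate for a generic potential of a given period.
\end{enumerate}
\end{remark}

We turn to the discrete nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
\iop\,\partial_t\psi=H_V\psi\pm|\psi|^{\sigma-1}\psi .
\end{equation}
On the line, $\ell^1$-small solutions decay for every periodic $V$ as soon as $\sigma>5$ \cite{DFY}. In higher dimensions, no power is large enough.

\begin{corollary}\label{cor:nls}
Fix $\sigma>1$ and a sign in \eqref{eq:nls}. For a uniformly dense set of periodic potentials, \eqref{eq:nls} has nonzero standing waves $\psi(t)=e^{-\iop\lambda t}u$, $\lambda\in\bbR$, with $\|u\|_1$ arbitrarily small.
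\end{corollary}

The main new ingredient is a finitely supported eigenfunction, for a potential that is allowed to be infinite, which winds around the period torus and crosses many of its own translates. Each crossing controls one Fourier coefficient of the band function.

Several ideas come from elsewhere. Solving a spectral problem on a graph and transplanting the solution by a stability argument is Colin de Verdi\`ere's method for prescribing eigenvalues \cite{CdV}. Our crossing is a linear analogue of the planar crossovers of circuit theory \cite{McColl}. The passage from sublevel sets to oscillatory integrals is an elementary case of the stationary set method of \cite{BGZZ}. Lemma~\ref{lem:homog} is a form of homogenization at a spectral threshold, cf.\ \cite{BS}. For the existence of gap solitons in general, see \cite{Pankov}.

Section~\ref{sec:det} bounds the order of vanishing of the Floquet determinant, and Section~\ref{sec:disp} deduces Theorem~\ref{thm:main}(a). Section~\ref{sec:constr} contains the main construction. Theorem~\ref{thm:univ} is proved in Section~\ref{sec:small}, and the remaining statements in Section~\ref{sec:slow}.

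\section{Analysis of the Floquet Determinant}\label{sec:det}

We first fix notation; see \cite{Kuchment} for background. Suppose that $V$ is invariant under $B\bbZ^d$, where $B$ is a nonsingular integer matrix. For $k\in\bbT^d$, let $H(k)$ be the restriction of $H$ to
\[
\{\psi:\psi(n+Bm)=e^{\iop m\cdot k}\psi(n)\text{ for all }n,m\in\bbZ^d\}.
\]
We identify $H(k)$ with a Hermitian matrix indexed by a fundamental cell. Its entries are trigonometric polynomials, and $H(-k)=\overline{H(k)}$. Its eigenvalues $E_1(k)\le E_2(k)\le\cdots$ are the \emph{band functions}. The Floquet transform $\hat\psi(k)(n)=\sum_m\psi(n+Bm)e^{-\iop m\cdot k}$ turns $H$ into multiplication by $H(k)$. Thus, for $n,n'$ in the cell,
\begin{equation}\label{eq:kernel}
\langle e^{-\iop tH}\delta_{n'},\delta_{n+Bm}\rangle=\int_{\bbT^d}e^{\iop m\cdot k}\,[e^{-\iop tH(k)}]_{nn'}\,\rmd k,
\end{equation}
where $\rmd k$ is normalized Lebesgue measure. We use the same terminology for periodic operators on $\bbR^d$.

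In this section and the next, $B=qI$ and $w=q^{d-1}$.

\begin{lemma}\label{lem:newton}
We have
\[
\det(H(k)-E)=\sum_{|m|_1\le w}c_m(E)e^{\iop m\cdot k}
\]
with polynomials $c_m$. If $|m|_1=w$, then $c_m$ is constant. If $m=\pm we_j$, then $|c_m|=1$.
\end{lemma}

\begin{proof}
Expand the determinant. In each term, every one of the $q^d$ sites of $\bbZ^d/q\bbZ^d$ either stays in place, contributing $V(n)-E$, or makes a unit hop, and these moves form a permutation. The term carries the factor $e^{\iop m\cdot k}$, where $qm$ is the sum of the hops. Hence $q|m|_1\le q^d$, and equality forces every site to hop. If $m=\pm we_j$, then every site hops by $\pm e_j$, so there is exactly one such term.
\end{proof}

For $v\in\bbR^d$ and $\mu\in\bbR$, define the real analytic function
\[
D_{v,\mu}(k)=\det\big(H(k)-\mu-v\cdot k\big),\qquad k\in\bbR^d.
\]

\begin{corollary}\label{cor:mult}
At every point, $D_{v,\mu}$ vanishes to order at most $2w(w+1)$. If $v=0$, it vanishes to order at most $2w$.
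\end{corollary}

\begin{proof}
By the Vandermonde determinant, a nontrivial combination of $N+1$ exponentials $e^{\iop\omega s}$ with distinct $\omega$ has no zero of order greater than $N$. If $v=0$, apply this in the variable $k_1$.

In general, fix $k_0$ and choose $\theta=\theta_1e_1+\theta_2e_2\ne0$ with $\theta\cdot v=0$. Along the line $k_0+s\theta$ the energy $\mu+v\cdot k$ is constant. So $D_{v,\mu}(k_0+s\theta)$ is an exponential sum with frequencies $m_1\theta_1+m_2\theta_2$, where $|m_1|+|m_2|\le w$. There are at most $2w(w+1)+1$ of these. If $|\theta_1|\ne|\theta_2|$, the largest frequency comes from a single $m\in\{\pm we_1,\pm we_2\}$. The sum is then nontrivial by Lemma~\ref{lem:newton}, and we are done.

Otherwise we may assume, after a reflection, that $\theta=e_1+e_2$. Put
\[
G(k)=\sum_{m_1+m_2=w}c_me^{\iop m\cdot k}.
\]
Only $m$ with $m_1,m_2\ge0$ and $m_3=\dots=m_d=0$ occur here, and their coefficients are constant. Thus $G$ is a polynomial of degree exactly $w$ in $e^{\iop k_1}$, and $\partial_1^jG(k_0)\ne0$ for some $j\le w$. Now $(\partial_1^jD_{v,\mu})(k_0+s\theta)$ is a trigonometric polynomial in $s$ of degree at most $w$, in which $e^{\iop ws}$ has the coefficient $\partial_1^jG(k_0)$. It therefore vanishes to order at most $2w$ at $s=0$. Hence $D_{v,\mu}$ vanishes to order at most $3w\le2w(w+1)$ at $k_0$.
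\end{proof}

\section{Dispersion for Periodic Operators}\label{sec:disp}

The band functions may cross and need not be smooth. The following lemma takes the place of smoothness. Let $\Pi_j(k)$ be the projection onto the eigenspace of $E_j(k)$, divided by its rank. Then $\|\Pi_j(k)\|\le1$ and $e^{-\iop tH(k)}=\sum_je^{-\iop tE_j(k)}\Pi_j(k)$.

\begin{lemma}\label{lem:tame}
There is $N_1$ such that every line segment in $[-\pi,\pi]^d$ splits, up to finitely many points, into at most $N_1$ intervals with the following property. On each of them, every $E_j$ is $C^2$ with monotone derivative, and the real and imaginary parts of the entries of every $\Pi_j$ are monotone.
\end{lemma}

\begin{proof}
These functions are semialgebraic in $(\cos k_l,\sin k_l)_{l\le d}$. Their restrictions to the segments in the cube therefore form a family that is definable in the o-minimal structure $\bbR_{\mathrm{an}}$. In such a family of functions of one variable, each member is $C^2$, with first and second derivatives of constant sign (possibly zero), on each of a uniformly bounded number of intervals that cover its domain up to finitely many points. This is a case of the $C^2$ cell decomposition theorem \cite[Section~4]{vdDM}.
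\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By unitarity we may assume that $|t|$ is large. Put $N_0=2w(w+1)$ and $v=m/t$. By \eqref{eq:kernel}, it suffices to prove
\begin{equation}\label{eq:osc}
\bigg|\int_{[-\pi,\pi]^d}e^{-\iop t(E_j(k)-v\cdot k)}[\Pi_j(k)]_{nn'}\,\rmd k\bigg|\le C|t|^{-1/N_0}
\end{equation}
uniformly in $v\in\bbR^d$. Let $L_0$ be a Lipschitz constant for $E_j$. If $|v_l|\ge L_0+1$ for some $l$, integrate in $k_l$ first. Lemmas~\ref{lem:tame} and \ref{lem:vdc} then give the bound $C/|t|$.

It remains to treat $(k,v)$ in a compact set. Fix a point $(k_0,v_0)$ in this set and put $\mu_0=E_j(k_0)-v_0\cdot k_0$, so that $D_{v_0,\mu_0}(k_0)=0$. By Corollary~\ref{cor:mult}, there are a unit vector $\theta$ and $1\le i\le N_0$ such that
\[
|\partial_\theta^iD_{v,\mu}(k)|\ge c>0
\]
for $(k,v,\mu)$ near $(k_0,v_0,\mu_0)$. Recall that if a real function $h$ satisfies $|h^{(i)}|\ge c$ on an interval, then $\{|h|\le\delta\}$ has measure at most $C_i(\delta/c)^{1/i}$ there \cite{CCW}. Also,
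\[
|D_{v,\mu}(k)|\le C|E_j(k)-v\cdot k-\mu|
\]
for bounded $\mu$. If $(k,v)$ is near $(k_0,v_0)$ and $|E_j(k)-v\cdot k-\mu|\le1/|t|$, then $\mu$ is near $\mu_0$. So $(k_0,v_0)$ has a neighborhood in which every segment $I$ parallel to $\theta$ satisfies
\begin{equation}\label{eq:sublevel}
\sup_{\mu\in\bbR}\big|\{k\in I:|E_j(k)-v\cdot k-\mu|\le1/|t|\}\big|\le C|t|^{-1/N_0}.
\end{equation}

Choose a finite cover by such neighborhoods. Divide $[-\pi,\pi]^d$ into cubes $Q$ so small that each set $Q\times\{v\}$ lies in one member of the cover. On $Q$, integrate first in the corresponding direction $\theta$. Lemma~\ref{lem:tame}, Lemma~\ref{lem:vdc}, and \eqref{eq:sublevel} give \eqref{eq:osc}.

For the return amplitudes we have $v=0$, and the same argument applies with $N_0=2w$.
\end{proof}

\section{Construction of Band Functions}\label{sec:constr}

Let $\{f_a\}_{a\in\cA}$ be a family of smooth functions on $\bbT^d$, indexed continuously by a compact metric space. We say that it is \emph{realized} in a class of periodic operators if, for all $r$ and $\varepsilon>0$, the following exist:
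\begin{itemize}
\item operators in the class, indexed by $a\in\cA$, with a common lattice of periods and with potentials depending continuously on $a$ in the uniform norm;
\item an index $i$ and constants $\alpha\in\bbR$, $\beta>0$ such that, for every $a$, the $i$th band function $E_a$ is isolated and $\|\beta^{-1}(E_a-\alpha)-f_a\|_{C^r}<\varepsilon$.
\end{itemize}
The map $a\mapsto E_a\in C^r$ is then continuous. A limit of realized families, uniform in $a$ in each $C^r$ norm, is again realized.

Let $\cP_N$ be the space of real trigonometric polynomials
\[
a(k)=\sum_{|m|_\infty\le N}a_m\cos(m\cdot k),\qquad a_m=a_{-m}.
\]

\begin{proposition}\label{prop:flat}
There is an integer $c_d$ with the following property. For every $N\ge1$ and every positive multiple $c$ of $c_d$, there is a positive even trigonometric polynomial $\varrho=\varrho_{N,c}$ such that, for each compact $\cA\subset\cP_N$, the family $\{a/\varrho\}_{a\in\cA}$ is realized by operators $H_V$ with lattice of periods $c(2N+1)\bbZ^d$. For fixed $N$, we have $\varrho_{N,c}\to1$ in every $C^r$ norm as $c\to\infty$.
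\end{proposition}

The proof uses an auxiliary graph $\cG$ with vertex set $\bbZ^d\times\{1,\dots,d\}$. Two distinct vertices $(x,l)$ and $(x',l')$ are adjacent if $|x-x'|_\infty\le1$. The group $\bbZ^d$ acts on $\cG$ by translation. We first find a connected set in $\cG$ that touches many of its translates.

\begin{lemma}\label{lem:comb}
Let $K=2N+1$. There is a finite connected set $\cT\subset\cG$ whose translates $\cT+Km$, $m\in\bbZ^d$, are pairwise disjoint, and such that an edge joins $\cT$ to $\cT+Km$ whenever $|m|_\infty\le N$.
\end{lemma}

\begin{proof}
Put $g_j=Ke_j+e_{j+1}$, where $e_{d+1}=e_1$. With all coefficients ranging over $\{-N,\dots,N\}$, define
\[
\cT_l=\Big\{se_l+\sum_{j=l}^{d-1}m_jg_j\Big\}\quad(1\le l<d),\qquad
\cT_d=\Big\{\sum_{j=2}^ds_je_j+m_dg_d\Big\},
\]
and let $\cT=\bigcup_l\cT_l\times\{l\}$. Modulo $K$, the displayed points equal $(0,\dots,0,s,m_l,\dots,m_{d-1})$ and $(m_d,s_2,\dots,s_d)$, respectively. These residues determine the coefficients, so the translates are disjoint.

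Fix $l<d$ and $m_{l+1},\dots,m_{d-1}$. Ordered lexicographically by $(m_l,s)$, the corresponding points of $\cT_l$ form a chain with steps $e_l$ and $e_l+e_{l+1}$. This chain contains the point with $s=m_l=0$, which lies in $\cT_{l+1}$. In the same way, $\cT_d$ is connected. Hence $\cT$ is connected.

Finally, the points
\[
m_de_1+\sum_{j<d}m_jg_j\in\cT_1\qquad\text{and}\qquad\sum_{j=2}^dm_{j-1}e_j+m_dg_d\in\cT_d
\]
differ by $K(m_1,\dots,m_{d-1},-m_d)$. Since $(x,1)$ is adjacent to $(x,d)$ for every $x$, the last claim follows.
\end{proof}

Next we represent $\cG$ inside $\bbZ^d$. Vertices will become paths and edges will become crossings. This step does not depend on $N$.

Choose polygonal curves $\Gamma_1,\dots,\Gamma_d$ in $\bbR^d$, with rational corners and sides parallel to the axes, and put $\Gamma_{(x,l)}=\Gamma_l+x$. We require two properties.
\begin{itemize}
\item The only multiple points of this periodic system of curves are double points at which two sides cross at right angles, at interior points of both.
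\item If $v$ and $v'$ are adjacent in $\cG$, then $\Gamma_v$ crosses $\Gamma_{v'}$.
\end{itemize}
Such curves exist. There are finitely many orbits of edges; place a small cross in $\bbR^d/\bbZ^d$ for each of them, with the crosses disjoint. For the orbit of $\{(0,l),(x,l')\}$, lift the cross to $\bbR^d$, assign one segment to $\Gamma_l$, and assign the other, translated by $-x$, to $\Gamma_{l'}$. Then join the segments assigned to each $\Gamma_l$ by staircases with short sides in general position. Additional crossings may appear, and they do no harm. For each edge of $\cG$ we designate one crossing, in a translation invariant way.

Now dilate by $c$. If $c$ is a multiple of a suitable integer $c_d$, the curves become lattice paths. We may also assume that disjoint sides are at distance at least $20$, and that each crossing is at distance at least $20$ from all corners, endpoints, and other crossings.

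We modify the paths near each crossing. Use coordinates in the plane of the crossing, centered at it. Inside $[-4,4]^2$, replace the two lines by the following sites:
\begin{itemize}
\item the \emph{center} $o=(0,0)$;
\item the \emph{corners} $p_1=(1,1)$, $p_2=(-1,1)$, $p_3=(-1,-1)$, $p_4=(1,-1)$;
\item the \emph{links} $s_1=(0,1)$, $s_2=(-1,0)$, $s_3=(0,-1)$;
\item the arm $\{(2,1),(3,1),(4,1),(4,0)\}$ and its three images under rotation by right angles.
\end{itemize}
Call the resulting $c\bbZ^d$-invariant set $X\subset\bbZ^d$. In $X$, the neighbors of $s_i$ are exactly $o$, $p_i$, and $p_{i+1}$, and the neighbors of $o$ are exactly the links. The horizontal path is attached to $p_1$ and $p_3$, and the vertical path to $p_2$ and $p_4$.

Delete the centers and links from $X$, and at each crossing identify $p_1$ with $p_3$ and $p_2$ with $p_4$. The result is a disjoint union $\cS$ of finite path graphs $\cS_v$, $v\in\cG$. Each crossing singles out a pair $\{x,y\}$ of vertices of $\cS$, namely the classes of $p_1$ and $p_2$.

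Let $q$ be a multiple of $c$. Consider Hermitian forms
\begin{equation}\label{eq:form}
\mathfrak q[u]=\sum_{\text{edges of }\cS}2\real u(x)\overline{u(y)}+\sum_{x\in\cS}b(x)|u(x)|^2+\sum_{\text{crossings}}b(x,y)\real u(x)\overline{u(y)}
\end{equation}
with real $q$-periodic coefficients $b$. For functions $u$ with quasimomentum $k$, the sums are taken over one period.

To $b$ we associate a potential on $X$, depending linearly on $b$. At a crossing $\{x,y\}$, it equals $b(x,y)/2$ at $o$, $b(x)-b(x,y)/2$ at $p_1$, $b(y)-b(x,y)/2$ at $p_2$, and $0$ at $p_3$, $p_4$, and the links. At all other sites it equals $b(x)$. Let $H^X_b$ be the Schr\"odinger operator on $\ell^2(X)$ with this potential. Formally, the potential is infinite off $X$.

\begin{lemma}\label{lem:cross}
For each $k\in\bbT^d$, restriction to $\cS$ is an isomorphism from $\ker H^X_b(k)$ onto the kernel of $\mathfrak q$ at quasimomentum $k$.
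\end{lemma}

\begin{proof}
Separate the links from the other sites. Since the potential vanishes on the links,
\[
H^X_b(k)=\begin{bmatrix}A&Z^*\\Z&0\end{bmatrix},\qquad [Zu](s_i)=u(o)+u(p_i)+u(p_{i+1}).
\]
The three functionals at each crossing are independent, so $Z$ is onto. Hence $(u,u')$ lies in the kernel if and only if $u\in\ker Z$, $Au\perp\ker Z$, and $u'$ is the unique solution of $Z^*u'=-Au$. The condition $Zu=0$ says that
\[
u(p_1)=u(p_3),\qquad u(p_2)=u(p_4),\qquad u(o)=-u(p_1)-u(p_2)
\]
at each crossing. So $\ker Z$ is the space of functions on $\cS$. By our choice of potential, $\langle Au,u\rangle=\mathfrak q[u]$ on this space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let $K=2N+1$ and $q=cK$, and take $\cT$ from Lemma~\ref{lem:comb}. Call an edge of $\cG$ \emph{internal} if both of its endpoints lie in the same translate $\cT+Km$. Call a vertex \emph{idle} if it lies in no translate. The form
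\[
\mathfrak q_0[u]=-\sum_{\text{edges of }\cS}|u(x)-u(y)|^2-\sideset{}{'}\sum|u(x)-u(y)|^2-\sum_{v\text{ idle}}\ \sum_{x\in\cS_v}|u(x)|^2,
\]
where $\sum'$ runs over the designated crossings of the internal edges, is of type \eqref{eq:form}. Let $b_0$ denote its coefficients.

This form is nonpositive and $\cT$ is connected. So its kernel at quasimomentum $k$ is spanned by the function $u_k$ that equals $e^{\iop m\cdot k}$ on $\cS_v$ for $v\in\cT+Km$ and vanishes on $\cS_v$ for idle $v$. By Lemma~\ref{lem:cross}, zero is a simple eigenvalue of $H^X_{b_0}(k)$ for every $k\in\bbT^d$, with an eigenvector $\psi_k$ that extends $u_k$. By compactness, the other eigenvalues stay away from zero.

Write $\|\psi_k\|^2=\varrho_0+\varrho_1(k)$, where $\varrho_1$ is the contribution of the centers, corners, and links. The remaining part $\varrho_0$ is a number of sites, and it tends to infinity with $c$. At a crossing $\{x,y\}$, the values of $\psi_k$ are linear combinations of $u_k(x)$ and $u_k(y)$ with real coefficients that do not depend on $c$. Hence $\varrho_1$ is a nonnegative even trigonometric polynomial independent of $c$. Put $\varrho=1+\varrho_1/\varrho_0$.

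For each $m$ with $|m|_\infty\le N$, choose an edge from $\cT$ to $\cT+Km$. Given $a\in\cA$, add the term $\epsilon a_m\real u(x)\overline{u(y)}$ to $\mathfrak q_0$ at the designated crossing of this edge and at its translates by $q\bbZ^d$. This adds to the potential on $X$ a term $\epsilon V^a$ that is linear in $a$ and vanishes on the links. It satisfies
\[
\langle V^a\psi_k,\psi_k\rangle=\sum_ma_m\cos(m\cdot k)=a(k).
\]
By analytic perturbation theory, for small $\epsilon>0$ the perturbed operator has an isolated band function
\[
\frac{\epsilon}{\varrho_0}\Big(\frac{a(k)}{\varrho(k)}+O(\epsilon)\Big).
\]
The error estimate holds in every $C^r$ norm, uniformly in $a\in\cA$.

Finally, fix $\epsilon$ and extend the potential by the finite value $1/\eta>0$ off $X$. Let $n_0$ be the number of sites off $X$ in one period, and let $\eta\to0$. Then $n_0$ eigenvalues of $H_V(k)$ tend to $+\infty$. Moreover, $\eta^{n_0}\det(H_V(k)-z)$ converges to the corresponding determinant for $X$, locally uniformly in $(k,z)\in\bbC^{d+1}$ and uniformly in $a$. So the isolated band function persists and converges in every $C^r$ norm.
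\end{proof}

\section{Small Perturbations and Continuum Operators}\label{sec:small}

The potentials just constructed are large. We now reproduce their band functions, first for operators on $\bbR^d$ and then near an arbitrary periodic operator on $\bbZ^d$.

We use a standard fact about holomorphic families of forms; cf.\ \cite[Chapter~VII, \S4]{Kato}. Consider Floquet operators $\cL(k)$ with compact resolvent, gauged so that their forms $\mathfrak h(k)$ have a common domain and are holomorphic in $k$. Assume that for real $k$ and complex $|\kappa|\le1$,
\begin{equation}\label{eq:rel}
\mathfrak h(k)\ge-C_0,\qquad|\mathfrak h(k+\kappa)[u]-\mathfrak h(k)[u]|\le C_0|\kappa|\big(\mathfrak h(k)[u]+2C_0\|u\|^2\big).
\end{equation}

\begin{lemma}\label{lem:vitali}
\mbox{}
\begin{enumerate}
\item[(a)] Let $k$ be real, and let $z$ satisfy $|z|\le C_1$ and have distance at least $1/C_1$ from the spectrum of $\cL(k)$. Then $\|(\cL(k+\kappa)-z)^{-1}\|\le C_2$ for $|\kappa|\le1/C_2$, where $C_2$ depends only on $C_0$ and $C_1$.
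\item[(b)] Suppose a sequence of such families satisfies \eqref{eq:rel} with the same $C_0$, and its first $i+1$ band functions converge uniformly on $\bbT^d$. If the $i$th limit is isolated from the others, then the $i$th band functions are eventually isolated and converge in every $C^r$ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=(\cL(k)+2C_0)^{1/2}$. The operator $G^{-1}(\cL(k)-z)G^{-1}$ has a bounded inverse, and replacing $k$ by $k+\kappa$ changes it by $O(|\kappa|)$ in norm. This gives (a). By (a) and the Riesz projection, the $i$th band functions in (b) extend to uniformly bounded holomorphic functions on a fixed complex neighborhood of $\bbT^d$. Now apply Vitali's theorem.
\end{proof}

In the next two proofs, uniformity in $a\in\cA$ follows by applying each limit argument along convergent sequences of parameters.

\begin{lemma}\label{lem:tight}
If $\{f_a\}$ is realized by operators $H_V$ with cubic lattices of periods, then $\{-f_a\}$ is realized by operators $-\Delta+U$, with $U$ a real trigonometric polynomial and a cubic lattice of periods.
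\end{lemma}

\begin{proof}
Let $V_a$ be a continuous family of $q$-periodic potentials whose $i$th band functions are isolated. It suffices to realize the negatives of these band functions.

Let $\omega$ be surface measure on the hyperplanes $\{x_l\in\bbZ\}$, $1\le l\le d$. For small $\tau>0$, let $\cL_\tau(k)$ be the operator on $L^2(\bbR^d/q\bbZ^d)$ with form
\[
\int|(\nabla+\iop k/q)u|^2\,\rmd x+\frac1\tau\int|u|^2\,\rmd\omega ,
\]
continued holomorphically in $k$. It satisfies \eqref{eq:rel} uniformly in $\tau$. It commutes with integer translations, so it splits into $q^d$ summands labeled by the momenta $\xi=(k+2\pi m)/q$, $m\in\{0,\dots,q-1\}^d$.

Each summand is a sum of $d$ Kronig--Penney operators, whose eigenvalues $s^2$ solve $\cos\xi_l=\cos s+\sin s/(2\tau s)$. By the implicit function theorem at $s=\pi$, the lowest eigenvalue of the summand is
\begin{equation}\label{eq:KP}
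e_\tau(\xi)=d\pi^2-4\pi^2\tau\sum_l(1+\cos\xi_l)+O(\tau^2).
\end{equation}
This expansion is holomorphic and uniform for $\xi$ in a complex strip. For real $\xi$, the next eigenvalue tends to $(d+3)\pi^2$ as $\tau\to0$. The normalized lowest eigenfunction is bounded in $H^1$, and its trace on the hyperplanes tends to zero. Hence the corresponding Bloch wave converges in $L^2_{\mathrm{loc}}$, up to a constant factor, to $e^{\iop\xi\cdot\lfloor x\rfloor}\prod_l|\sin\pi x_l|$.

Now add the potential $-2\pi^2\tau V_a(\lfloor x\rfloor)$. Write the $q^d$ eigenvalues $z$ in the disc $|z-d\pi^2|<1$ as
\[
z=d\pi^2-2\pi^2\tau(2d+\zeta).
\]
Let $k$ be real. Up to $O(\tau^2)$, these eigenvalues are those of the compression to the span of the $q^d$ lowest Bloch waves. By \eqref{eq:KP} and the form of the limiting waves, the numbers $\zeta$ converge to the eigenvalues of $H_{V_a}(k)$, written in the basis of plane waves.

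To control derivatives, we bound the numbers $\zeta$ for complex $k$. By Lemma~\ref{lem:vitali}(a), the resolvent of $\cL_\tau(k)$ is bounded on the circle $|z-d\pi^2|=1$, uniformly in $\tau$ and in $k$ in a fixed strip. Inside the circle, each summand has the single eigenvalue $e_\tau(\xi)$, and its resolvent is $O(|z-e_\tau(\xi)|^{-1})$. Therefore
\[
\|(\cL_\tau(k)-z)^{-1}\|\le C|z-d\pi^2|^{-1}\qquad\text{for }C\tau\le|z-d\pi^2|\le1.
\]
A Neumann series now shows that the perturbed operator has $q^d$ eigenvalues in the disc, all within $C'\tau$ of $d\pi^2$. So the monic polynomial with roots $\zeta$ has coefficients that are holomorphic and uniformly bounded on the strip. By Vitali's theorem, it converges there to the characteristic polynomial of $H_{V_a}(k)$. Hence the isolated band function persists and, after rescaling, converges in every $C^r$ norm.

Finally, fix $\tau$. Replace the measure $W_a=\tau^{-1}\omega-2\pi^2\tau V_a(\lfloor x\rfloor)\,\rmd x$ by its Fej\'er means $U_{a,j}$. These are real trigonometric polynomials, continuous in $a$ and uniformly bounded below, so \eqref{eq:rel} holds uniformly. For $|y|\le1$,
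\[
\bigg|\int\big(|u(x+y)|^2-|u(x)|^2\big)\,\rmd W_a(x)\bigg|\le C|y|^{1/2}\|u\|_{H^1}^2 .
\]
Thus the forms converge in norm on $H^1$ as $j\to\infty$. By the min-max principle, each band function converges uniformly, and Lemma~\ref{lem:vitali}(b) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:homog}
Suppose $\{f_a\}$ is realized by operators $-\Delta+U$ as in Lemma~\ref{lem:tight}. Let $V_0$ be periodic and $\varepsilon>0$. Then $\{-f_a\}$ is realized by periodic operators $H_V$ with $\|V-V_0\|_\infty<\varepsilon$.
\end{lemma}

\begin{proof}
Let $V_0$ be $q_0$-periodic, and let $E_*$ be the maximum of the spectrum of $H_{V_0}$. By the Perron--Frobenius theorem, there is a positive $q_0$-periodic $\varphi$ with $H_{V_0}\varphi=E_*\varphi$. As in \cite{KS}, we use the identity
\begin{equation}\label{eq:ground}
\langle(E_*-H_{V_0})\varphi u,\varphi u\rangle=\sum_{\text{edges }\{n,n'\}}\varphi(n)\varphi(n')|u(n)-u(n')|^2 .
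\end{equation}
Consider Bloch waves $e^{\iop\vartheta\cdot n}\phi(n)$, where $\phi$ is $q_0$-periodic and $\vartheta\in[-\pi/q_0,\pi/q_0)^d$. By \eqref{eq:ground} and the min-max principle, the eigenvalues of $E_*-H_{V_0}$ on these waves are comparable to those of $2d-H_0$. So the lowest one is comparable to $|\vartheta|^2$, and the others are bounded away from zero. Near $\vartheta=0$ the lowest one is simple and analytic. It therefore equals $\vartheta\cdot\mathsf M\vartheta+O(|\vartheta|^3)$ with $\mathsf M$ positive definite, and its normalized periodic factor $\phi_\vartheta$ can be chosen continuous in $\vartheta$.

Let $U_a$ be a family of $q\bbZ^d$-periodic trigonometric polynomials, of bounded degree, whose $i$th band functions are isolated. For large $L$, choose matrices $B_L$ with entries in $q_0\bbZ$ such that $B_L/L\to\mathsf M^{1/2}$. Put
\[
V(n)=V_0(n)-L^{-2}U_a(B_L^{-1}n).
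\]
This potential is invariant under $qB_L\bbZ^d$ and tends uniformly to $V_0$. We claim that the band functions of
\[
L^2(E_*-H_V)=L^2(E_*-H_{V_0})+U_a(B_L^{-1}\,\cdot\,)
\]
converge to those of $-\Delta+U_a$.

The fiber at $k$ has an orthonormal basis of Bloch waves of $H_{V_0}$, with momenta $\vartheta=B_L^{-\mathsf T}\xi$, where $\xi\in(k+2\pi\bbZ^d)/q$. Fix a large $R$, and call a wave \emph{low} if it belongs to the lowest eigenvalue and $|\xi|\le R$. As $L\to\infty$, the following hold.
\begin{itemize}
\item On a low wave, $L^2(E_*-H_{V_0})$ has the eigenvalue $|\xi|^2+o(1)$.
\item On all other waves, its eigenvalues are at least $cR^2$, with $c$ independent of $R$.
\item The matrix element of the potential between two low waves is $\hat U_a(\xi'-\xi)\langle\phi_\vartheta,\phi_{\vartheta'}\rangle=\hat U_a(\xi'-\xi)+o(1)$.
\end{itemize}
Thus the compression to the low waves converges to the compression of the fiber of $-\Delta+U_a$ to the plane waves with $|\xi|\le R$. Since $U_a$ is bounded, in both problems the compression changes each of the first $i+1$ eigenvalues by $O(R^{-2})$. Letting $R\to\infty$ proves the claim, uniformly in $k$.

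It remains to check \eqref{eq:rel}. In \eqref{eq:ground}, write $u(n)=e^{\iop\vartheta\cdot n}\tilde u(n)$ with $\vartheta=B_L^{-\mathsf T}k/q$ and $\tilde u$ periodic. Changing $k$ by $\kappa$ multiplies the phase on each edge by $1+O(|\kappa|/L)$. By the Cauchy--Schwarz inequality, \eqref{eq:rel} holds for $L^2(E_*-H_V)$ uniformly in $L$. Lemma~\ref{lem:vitali}(b) now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let $Jh$ denote the collection of derivatives of $h$ of order at most $r$ at the points of $F$. Let $\cJ$ be the image under $J$ of the smooth real even functions. Even trigonometric polynomials are $C^r$-dense among these functions and $\cJ$ is finite dimensional. So $J$ has a linear right inverse $S$ on $\cJ$ whose values are even trigonometric polynomials. Choose $\delta>0$ so that $\|Sb\|_{C^r}<\varepsilon/2$ on the ball $\cA=\{b\in\cJ:|b|\le\delta\}$.

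Approximate $f$ by elements of $\cP_N$, and let $c\to\infty$ in Proposition~\ref{prop:flat}. This shows that both families $\{\pm(f+Sb)\}_{b\in\cA}$ are realized by operators $H_V$ with cubic lattices of periods. By Lemmas~\ref{lem:tight} and \ref{lem:homog}, $\{f+Sb\}$ is realized in both classes of operators in the theorem. On $\bbR^d$, we make $U$ small by the scaling $U(x)\mapsto s^2U(sx)$, which multiplies the band functions by $s^2$.

In either class we obtain isolated band functions $\alpha+\beta g_b$, continuous in $b$, with
\[
\|g_b-f-Sb\|_{C^r}<\varepsilon/2,\qquad|Jg_b-Jf-b|\le\delta .
\]
Since $g_b$ is even, $Jg_b\in\cJ$. So $b\mapsto b-(Jg_b-Jf)$ maps $\cA$ continuously into itself. By Brouwer's theorem it has a fixed point $b$, and $g=g_b$ has the required properties.
\end{proof}

\section{Slow Dispersion and Standing Waves}\label{sec:slow}

We begin with the usual wave packet argument.

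\begin{lemma}\label{lem:packet}
Let $H$ be a periodic Schr\"odinger operator on $\bbZ^d$ or $\bbR^d$ with an isolated band function satisfying $E(k)-E(0)=O(|k|^{\ell})$. Then $\|e^{-\iop tH}\|_{1\to\infty}\ge c\langle t\rangle^{-d/\ell}$ for all $t$.
\end{lemma}

\begin{proof}
The eigenprojection $P(k)$ is analytic on $\bbT^d$. Choose a real function $\phi$ supported in one cell such that $h(k)=\|P(k)\phi\|^2$ is positive at $k=0$. On $\bbZ^d$ we take $\phi=\delta_n$. Fix a smooth even bump function $\chi\ge0$, supported in the unit ball, with $\chi(0)=1$. For small $\delta>0$, define $\psi_\delta$ by
\[
\hat\psi_\delta(k)=\chi(k/\delta)P(k)\phi .
\]
The Fourier coefficients of $P(k)\phi$ are summable in norm, and those of $\chi(k/\delta)$ are bounded in $\ell^1$ uniformly in $\delta$. Hence $\|\psi_\delta\|_1\le C$. On the other hand,
\[
|\langle e^{-\iop tH}\psi_\delta,\phi\rangle|=\bigg|\int\chi(k/\delta)e^{-\iop t(E(k)-E(0))}h(k)\,\rmd k\bigg|\ge c\delta^d
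\]
when $\delta$ is a small multiple of $\langle t\rangle^{-1/\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Write $K=2N+1$ and take $c=c_d$ in Proposition~\ref{prop:flat}. Let $J$ be the Taylor polynomial of order $2N$ at $k=0$, and let $\cJ$ be the space of real even polynomials of degree at most $2N$.

By the Vandermonde determinant in each variable, the functions $e^{\iop m\cdot k}$ with $|m|_\infty\le N$ span all Taylor polynomials of order $2N$. Taking real and even parts gives $J(\cP_N)=\cJ$. Since $\varrho$ is even and positive, the map $a\mapsto J(a/\varrho)$ is also onto $\cJ$. Let $S$ be a linear right inverse of it.

The family $\{Sb/\varrho\}_{|b|\le1}$ is realized with period $c_dK$. The fixed point argument in the proof of Theorem~\ref{thm:univ}, with $f=0$, gives a $c_dK$-periodic potential with an isolated band function satisfying $E(k)-E(0)=O(|k|^{K})$. Lemma~\ref{lem:packet} yields the first claim.

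Let $\mu_n$ be the spectral measure of the vector $\delta_n$ chosen in that lemma. Then
\[
\mu_n\big([E(0)-\delta,E(0)+\delta]\big)\ge c\,\delta^{d/K}
\]
for small $\delta$. If $\hat\mu_n(t)=O(|t|^{-\gamma})$ with $0<\gamma<1$, then integration against the Fej\'er kernel gives $\mu_n(I)\le C|I|^\gamma$ for all intervals $I$. Hence $\gamma\le d/K$. Since $d/K<1$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Apply Theorem~\ref{thm:univ} with $f(k)=\sum_l(1-\cos k_l)^M$, $F=\{0\}$, and $r=2M+1$. On $[-\pi,\pi]^d$ we have $f(k)\asymp|k|^{2M}$ and $|g(k)-f(k)|\le C\varepsilon|k|^{2M+1}$. For small $\varepsilon$ this gives \eqref{eq:edge}. The lower bound follows from Lemma~\ref{lem:packet}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nls}]
Consider the minus sign. Take $V$ from Corollary~\ref{cor:edge}, where $M>d$ will be chosen in terms of $d$ and $\sigma$ only. For small $\delta>0$, put
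\[
\mu=\delta^{2M},\qquad\lambda=E(0)-\mu,\qquad R=(H-\lambda)^{-1}.
\]
We seek a real $u\ne0$ with $u=R(|u|^{\sigma-1}u)$. Implied constants below are independent of $\delta$.

The Floquet symbol of $R$ is $P(k)/(E(k)-\lambda)$ plus a uniformly smooth remainder. By \eqref{eq:edge}, we have $|\partial^\nu E(k)|\lesssim(E(k)-\lambda)\delta^{-|\nu|}$ for $1\le|\nu|\le d+1$. So the symbol has $C^{d+1}$ norm $O(\mu^{-1}\delta^{-d-1})$. Summing its Fourier coefficients gives
\begin{equation}\label{eq:R}
\|R\|_{\ell^s\to\ell^s}\lesssim\mu^{-1}\delta^{-d-1},\qquad1\le s\le\infty .
\end{equation}

Let $p=1+1/\sigma\in(1,2)$, and let $\mathfrak m$ be the supremum of $\langle Rg,g\rangle$ over real $g$ with $\|g\|_p=1$. The packet $\psi_\delta$ from Lemma~\ref{lem:packet} is real and satisfies $\|\psi_\delta\|_p\le C$. Testing with it gives $\mathfrak m\gtrsim\mu^{-1}\delta^d$.

The supremum is attained. Indeed, let $g_j$ be a maximizing sequence. Since $\langle Rg_j,g_j\rangle\le\|R\|\,\|g_j\|_\infty^{2-p}$, we may translate by periods and pass to a subsequence so that $g_j\to g\ne0$ pointwise. The Brezis--Lieb lemma \cite{BL} gives $\|g_j-g\|_p^p\to1-\|g\|_p^p$. Weak convergence in $\ell^2$ then gives
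\[
\mathfrak m\le\langle Rg,g\rangle+\mathfrak m\big(1-\|g\|_p^p\big)^{2/p}\le\mathfrak m\Big(\|g\|_p^2+\big(1-\|g\|_p^p\big)^{2/p}\Big).
\]
As $2/p>1$, this forces $\|g\|_p=1$, and $g$ is a maximizer.

The Euler--Lagrange equation is $Rg=\mathfrak m|g|^{p-2}g$. Hence $u=\mathfrak m^{-1/(\sigma-1)}|g|^{p-2}g$ solves $u=R(|u|^{\sigma-1}u)$, and
\[
\|u\|_{\sigma+1}=\mathfrak m^{-1/(\sigma-1)}\lesssim\mu^{1/(\sigma-1)}\delta^{-d/(\sigma-1)} .
\]
By \eqref{eq:R}, $\|u\|_{\max\{1,s/\sigma\}}\lesssim\mu^{-1}\delta^{-d-1}\|u\|_s^\sigma$ for every $s\ge1$. This inequality preserves the power $\mu^{1/(\sigma-1)}$. Starting from $s=\sigma+1$, finitely many applications give
\[
\|u\|_1\lesssim\mu^{1/(\sigma-1)}\delta^{-A}=\delta^{2M/(\sigma-1)-A},
\]
where $A$ depends only on $d$ and $\sigma$. Choose $2M>(\sigma-1)A$ and let $\delta\to0$.

For the plus sign, replace $f$ by $-f$ in the proof of Corollary~\ref{cor:edge}. Then repeat the argument with $\lambda=E(0)+\mu$ and $R=(\lambda-H)^{-1}$.
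\end{proof}

\appendix
\section{A Van der Corput Lemma for Sublevel Sets}

The following is the one-dimensional case of the principle in \cite{BGZZ}.

\begin{lemma}\label{lem:vdc}
Let $I$ be a bounded interval. Suppose $\phi\in C^2(I)$ is real with $\phi'$ monotone, and $b:I\to[-1,1]$ is monotone. Then, with an absolute constant $C$,
\[
\bigg|\int_Ie^{\iop\phi(s)}b(s)\,\rmd s\bigg|\le C\Lambda,\qquad\Lambda=\sup_{\mu\in\bbR}\big|\{s\in I:|\phi(s)-\mu|\le1\}\big| .
\]
\end{lemma}

\begin{proof}
The set $I_0=\{|\phi'|\le1/\Lambda\}$ is an interval. On any subinterval of $I_0$ of length at most $2\Lambda$, the function $\phi$ stays within $1$ of its value at the midpoint. By the definition of $\Lambda$, it follows that $|I_0|\le\Lambda$.

The set $I\setminus I_0$ consists of at most two intervals, on which $\phi'$ is monotone and $|\phi'|\ge1/\Lambda$. The first derivative test \cite[Chapter~VIII]{Stein} bounds the integral of $e^{\iop\phi}$ over any subinterval of these by $3\Lambda$. The second mean value theorem accounts for the factor $b$.
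\end{proof}

\end{document}
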